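\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vf}{\varphi}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
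\DeclareMathOperator{\Bs}{Bs}

\begin{document}

\title{The ten irreducible components of $\Bir_2(\PP^4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E07; Secondary 14E05, 14J26, 14N05.}
\keywords{Cremona transformation, homaloidal system of quadrics, base scheme,
del Pezzo surface.}

\begin{abstract}
We give a short proof that $\Bir_2(\PP^4)$ has exactly ten irreducible
components, and that the transformations with finite base scheme form an
irreducible set. This corrects a theorem of Grassi and Massarenti, according
to which there are nine components: the quadrics through a plane and four
points give one more.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

All varieties in this paper are complex. A Cremona transformation is a
birational self-map of $\PP^n$. The transformations of a fixed degree are
parametrized by a quasi-projective variety \cite{BF13}, and a basic problem is
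to find its irreducible components.

For $n=2$ the quadratic transformations form an irreducible family, and the
components in higher degree were studied by C. Bisi, A. Calabri and M. Mella
\cite{BCM15}. For $n=3$, I. Pan, F. Ronga and T. Vust showed that there are
three components in degree two \cite{PRV01}, while J. D\'eserti and F. Han
investigated degree three \cite{DH16}. The study of quadratic transformations
of $\PP^4$ goes back at least to J. G. Semple \cite{Sem29}, and those with
quadratic inverse were classified by L. Pirio and F. Russo \cite{PR14}. The
problem of listing all the components was recently taken up by G. Grassi and
A. Massarenti \cite{GM26}.

As in \cite{GM26}, let
$\Bir_2(\PP^4)\subset\Gr(5,H^0(\PP^4,\OO_{\PP^4}(2)))$ be the set of
five-dimensional spaces of quadrics that have no common factor and define a
birational map. Dimensions are computed in this Grassmannian. The multidegree
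of such a map is the triple $(d_1,d_2,d_3)$ of the degrees of the strict
transforms of a general hyperplane, plane and line of the target.

The main result of Grassi and Massarenti \cite[Theorem 4]{GM26} asserts that
$\Bir_2(\PP^4)$ has exactly nine irreducible components. \emph{This is false as
stated.} Set $u=x_1+x_2+x_3+x_4$ and $v=x_1+2x_2+3x_3+4x_4$. The map
$$
[x_0u:x_0v:x_1(v-u):x_2(v-2u):x_3(v-3u)]
$$
is birational, and its base scheme consists of a plane and four isolated
reduced points (Proposition~\ref{prop:linear}). Every nearby Cremona
transformation also has at least four isolated reduced base points
(Lemma~\ref{lem:simple}), whereas the general members of the nine listed
families have at most three. So this map lies in the closure of none of them.

We prove that this is the only correction needed: the nine families are
components, with the invariants given in \cite{GM26}, and there is exactly one
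more. In particular we recover the following statement,
\cite[Theorem 3]{GM26}. We write $p^{\PP^a}$ for the first infinitesimal
neighborhood of a point $p$ in a linear space of dimension $a$ through it.

\begin{introthm}\label{intro:finite}
The members of $\Bir_2(\PP^4)$ with finite base scheme form an irreducible set
of dimension $27$. Its general member is the system of all quadrics through a
general configuration $r^{\PP^3}+p^{\PP^2}+q_1+q_2+q_3$. The base scheme is
supported at these five points, with local Hilbert functions $(1,3,2)$,
$(1,2)$, $(1)$, $(1)$, $(1)$.
\end{introthm}

The complete list is the following. The families in the first column are
defined in Sections~\ref{sec:codim2}, \ref{sec:rank1} and \ref{sec:dp}.

\begin{introthm}\label{intro:ten}
There are exactly ten irreducible components of $\Bir_2(\PP^4)$, namely its
intersections with the families in the table below.
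\begin{center}
\normalfont\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
family & $(d_1,d_2,d_3)$ & general base scheme & dimension\\
\hline
$\cL_2^{++}$ & $(2,4,8)$ & $r^{\PP^3}+p^{\PP^2}+q_1+q_2+q_3$ & $27$\\
$\cK_7$ & $(2,4,7)$ & $L+Z_7+q$ & $24$\\
$\cK_6$ & $(2,4,6)$ & $R_{-2}+q_1+q_2+q_3$ & $26$\\
$\cK_5$ & $(2,4,6)$ & $L_1\sqcup L_2+p^{\PP^2}+q$ & $24$\\
$\cK_4$ & $(2,4,5)$ & $T+p^{\PP^2}$ & $24$\\
$\cK_3$ & $(2,4,5)$ & $C\sqcup L+q_1+q_2$ & $25$\\
$\cK_2$ & $(2,4,4)$ & $R_4+q$ & $25$\\
$\cK_1$ & $(2,4,3)$ & $E_5$ & $25$\\
$\cL_3^{+}$ & $(2,4,6)$ & $C+p_C^{\PP^3}+q_1+q_2+q_3$ & $26$\\
$\cL_4$ & $(2,3,4)$ & $P+q_1+q_2+q_3+q_4$ & $22$
\end{tabular}
\end{center}
The last component consists of all the transformations whose base scheme
contains a plane. Hence the open set of the remaining transformations has
exactly nine components.
\end{introthm}

In the table, $q,q_i$ are isolated reduced points, $L,L_i$ are lines, $C$ is a
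smooth conic, $T$ a twisted cubic, $R_4$ a rational normal quartic, $E_5$ an
elliptic normal quintic, and $P$ a plane. The ribbon $R_{-2}$ is a double line
of arithmetic genus $-2$ which is a local complete intersection, and $Z_7$ is a
punctual scheme of length $7$ and Samuel multiplicity $9$. The symbols
$r^{\PP^3}$ and $p_C^{\PP^3}$ only record that the tangent space of the base
scheme at the point is a hyperplane; in the second case the point lies on $C$.
In every row except that of $\cK_7$, we also show that the general member is
the system of all quadrics through a general configuration of the indicated
kind.

Several ingredients of the proof come from \cite{GM26}: the ten families
themselves, the rank of a base point, the projection from a point of rank one,
the restriction to a quartic del Pezzo surface together with the seven
resulting numerical types, and the two degenerations of a rational normal
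quartic in Proposition~\ref{prop:quartic}. We reprove all that we use from
that paper.

The simplification lies in the treatment of singular pencils. When no two
members of the system cut out a smooth surface, the argument of \cite{GM26}
analyzes the multiple factors of a quintic discriminant, and goes through
normal forms and degenerations in four branches. We observe instead that, if
the base scheme contains no surface and no point of rank one, then on the
intersection of two general members it is a \emph{Cartier} divisor near every
singular point (Lemma~\ref{lem:cartier}). The Kawamata--Viehweg theorem and the
Hodge index theorem then show that this divisor survives when the surface is
smoothed (Lemma~\ref{lem:sections}). This handles all the branches at once.
The proof needs no Segre classes and no computer calculations, and it does not
rely on the classification in $\PP^3$.

\subsection*{Organization of the paper}
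Section~\ref{sec:general} contains three elementary lemmas. Base schemes of
codimension two are treated in Section~\ref{sec:codim2}, base points of rank
one in Section~\ref{sec:rank1}, and all other systems in Section~\ref{sec:dp}.
In Section~\ref{sec:components} we prove the two theorems and locate the error
in \cite{GM26}.

\section{Quadratic maps and base points}\label{sec:general}

Fix $n\geq2$, let $S_d$ be the space of forms of degree $d$ on $\PP^n$, and set
$G_n=\Gr(n+1,S_2)$. A \emph{system} is a point $W\in G_n$. It defines a
rational map $\vf_W:\PP^n\dashrightarrow\PP^n$ with base scheme $\Bs(W)$, and it
is \emph{homaloidal} if $\vf_W$ is birational. Here we allow a common factor,
in which case $W=hS_1$ for a linear form $h$. A \emph{family} is an irreducible
closed $\PGL_{n+1}$-invariant subset of $G_n$.

For any $x\in\PP^n$ let $W_x\subset W$ be the subspace of quadrics singular at
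$x$. The \emph{rank} of $W$ at $x$ is $r_x(W)=\dim W/W_x$. At a base point the
tangent space of $\Bs(W)$ has dimension $n-r_x(W)$. A base point is
\emph{simple} if it has rank $n$, that is, if it is isolated and reduced.

Our first lemma is a form of the principle of conservation of number.

\begin{Lemma}\label{lem:simple}
Let $W_0$ be a homaloidal system with $k$ simple base points. Every homaloidal
system that is sufficiently close to $W_0$ in the Euclidean topology has at
least $k$ simple base points.
\end{Lemma}

\begin{proof}
Let $p_1,\dots,p_k$ be the simple base points and let $p_0\in\PP^n$ be general.
The members of $W_0$ through $p_0$ form a general hyperplane $U_0\subset W_0$,
which therefore contains none of the one-dimensional spaces $(W_0)_{p_i}$. So
the $n$ quadrics in a basis of $U_0$ meet transversally at
$p_0,p_1,\dots,p_k$.

A system $W$ close to $W_0$ contains a hyperplane $U$ close to $U_0$. By the
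implicit function theorem $U$ has at least $k+1$ transverse zeros. At such a
zero outside $\Bs(W)$, the map $\vf_W$ is a local isomorphism, and its value is
the point of the target defined by $U$. If $\vf_W$ is birational, this happens
for at most one of the zeros. The others are base points of rank $n$.
\end{proof}

\begin{Lemma}\label{lem:criterion}
Let $W\in G_4$ contain two quadrics that cut out a smooth surface $X$. If the
net $W|_X$ defines a birational map $\psi:X\dashrightarrow\PP^2$, then
$W\in\Bir_2(\PP^4)$.
\end{Lemma}

\begin{proof}
There is no common factor, since $\Bs(W)\subset X$. Write $\vf_W=[a:b]$, where
$a$ is the pair of equations of $X$ and $b$ is a triple of quadrics. We regard
$\psi$ as a map to the plane $\Pi$ on which the first two coordinates vanish.
Let $\Gamma$ be the closure of the graph of $\vf_W$.

Take $(p,y)\in\Gamma$ with $y\in\Pi$, and a sequence $p_k\to p$ outside
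$\Bs(W)$ with $\vf_W(p_k)\to y$. In an affine chart around $p$ we have
$|a(p_k)|=o(|b(p_k)|)$, so $p\in X$. As $a$ is a submersion at $p$, there are
$p_k'\in X$ with $|p_k'-p_k|=O(|a(p_k)|)$. Then
$|b(p'_k)-b(p_k)|=o(|b(p_k)|)$, and hence $\psi(p_k')\to y$. Thus $(p,y)$ lies
in the closure of the graph of $\psi$.

It follows that the fiber of $\Gamma$ over a general $y\in\Pi$ is the single
point $\psi^{-1}(y)\notin\Bs(W)$. The differential of $\vf_W$ is injective
there, because a vector in its kernel is tangent to $X$ and is killed by
$d\psi$. Since $\Gamma$ is proper over the target, all the fibers near $y$ are
single points. So $\vf_W$ is birational.
\end{proof}

\begin{Lemma}\label{lem:local}
Let $J\subset\CC[[t_1,\dots,t_k]]$ be generated by $k+1$ series of order $m$
whose initial forms are linearly independent and have no common zero in
$\PP^{k-1}$. For $(k,m)=(2,2)$, $(3,2)$, $(2,3)$, the quotient by $J$ has
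Hilbert function $(1,2)$, $(1,3,2)$, $(1,2,3,1)$, respectively.
\end{Lemma}

\begin{proof}
The quotient by $k$ general combinations of the initial forms is an Artinian
complete intersection, with one-dimensional socle in its top degree
$k(m-1)\leq m+1$. The remaining form is non-zero in this ring, so it generates
an ideal containing the socle. Hence the initial forms generate all forms of
degree $m+1$, and $J\supset(t_1,\dots,t_k)^{m+1}$ by Nakayama's lemma. The
Hilbert functions follow.
\end{proof}

\section{Base schemes of codimension two}\label{sec:codim2}

Let $\cL_n\subset G_n$ be the set of systems $W$ such that
$$
\langle wu,wv\rangle\subset W\subset uS_1+vS_1
$$
for some linear forms $u,v,w$, with $u,v$ independent and $w\neq0$. It is the
image of a $\Gr(n-1,2n-1)$-bundle over $\Gr(2,S_1)\times\PP(S_1)$. So it is a
family of dimension at most $n^2+2n-2$.

For $q\in\PP^n$ let $U_q\subset S_1$ be the space of forms vanishing at $q$.
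Let $\cQ_n$ be the set of systems $hU_q\oplus\langle F\rangle$, with
$0\neq h\in S_1$ and $F(q)=0$. It is the image of a projective bundle over
$\PP^n\times\PP(S_1)$, and so it is a family as well.

\begin{Proposition}\label{prop:codim2}
Let $W$ be homaloidal with $\dim\Bs(W)\geq n-2$. If $\Bs(W)$ contains a linear
space of codimension two, then $W\in\cL_n$. Otherwise $W\in\cQ_n$.
\end{Proposition}

\begin{proof}
Suppose that $\Bs(W)\supset\{u=v=0\}$. On the hyperplane $H_t=\{v=tu\}$ every
member of $W$ is $u$ times a linear form. Hence, for general $t$, the birational
map $\vf_W$ sends $H_t$ linearly onto a hyperplane. Write
$(v/u)\circ\vf_W^{-1}=\alpha/\beta$ with $\alpha,\beta$ coprime forms. For
general $t$ the divisor $\{\alpha=t\beta\}$ is reduced, and each of its
components meets any prescribed dense open set. So this divisor is the
hyperplane $\vf_W(H_t)$, and $\alpha,\beta$ are linear. This means that $v/u$
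is a ratio of two members of $W$. They must be $wv$ and $wu$ for a linear form
$w$, and thus $W\in\cL_n$.

In the remaining case $n\geq3$, there is no common factor, and $\Bs(W)$ contains
a non-linear irreducible variety $\Sigma$ of codimension two. By Castelnuovo's
classical bound, a non-degenerate irreducible variety of codimension two lies
on at most three independent quadrics. So $\Sigma$ lies in a hyperplane
$\{h=0\}$. Any $F\in W$ not divisible by $h$ cuts out $\Sigma$ in this
hyperplane. Therefore $W=hU_q\oplus\langle F\rangle$ for some point $q$.

On a general line $\Lambda$ through $q$, the system restricts to the pencil
spanned by $ah$ and $F$, where $a$ is a linear form vanishing at $q$. This
pencil defines a map of degree one, so $ah$ and $F$ have a common zero on
$\Lambda$. If $F(q)\neq0$, then $h(q)\neq0$ and the common zero is
$\Lambda\cap\{h=0\}$. This is a general point of the hyperplane, so $h$ divides
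$F$, a contradiction. Hence $F(q)=0$.
\end{proof}

\begin{Proposition}\label{prop:linear}
The family $\cL_n$ has dimension $n^2+2n-2$. Its general member $W$ is the
system of all quadrics through a general linear space $P$ of codimension two
and $n$ general points, and $\Bs(W)$ is their reduced union. The map $\vf_W$ is
birational, with inverse of degree $n$. If $n\geq3$, then $r_x(W)\geq2$ for all
$x\in\PP^n$.
\end{Proposition}

\begin{proof}
Given general $P,q_1,\dots,q_n$, choose coordinates in which $q_i$ is the
$i$-th coordinate point and $P=\{u=v=0\}$, where $u=\sum_{i=1}^nx_i$,
$v=\sum_{i=1}^n\lambda_ix_i$, and the $\lambda_i$ are distinct. The quadrics
$ux_i$ show that the points impose independent conditions on the
$(2n+1)$-dimensional space $uS_1+vS_1$. The resulting system $W$ is spanned by
$$
y=x_0u,\qquad y'=x_0v,\qquad y_i=x_i(v-\lambda_iu)\quad(1\leq i\leq n),
$$
with the single relation $\sum y_i=0$. In particular $W\in\cL_n$. The formulas
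$x_i/x_0=y_i/(y'-\lambda_iy)$ give an inverse of degree $n$.

At a base point outside $P$ we have $x_0=0$, and at most one of the forms
$v-\lambda_iu$ vanishes. So the point is some $q_i$. It is simple, since $y$
and the $y_j$ with $j\neq i$ have independent differentials there. At a point
of $P$ the differentials are $x_0du$, $x_0dv$ and $x_i(dv-\lambda_idu)$. Either
$x_0\neq0$ or at least two of the other coordinates are non-zero, so the rank
is two. Thus $\Bs(W)$ is the reduced union of $P$ and the $q_i$.

In particular $W$ determines the configuration, which depends on $2(n-1)+n^2$
parameters. Hence these systems are dense in $\cL_n$, and the dimension is as
stated.

Finally, let $x\notin P$. On the hyperplane $\langle P,x\rangle$ let $z$ be an
equation of $P$. The restriction of $W$ contains $zx_i$ for all but at most one
of the indices $0\leq i\leq n$. So it has the form $zU$ with $\dim U\geq n-1$.
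As $z(x)\neq0$, no non-zero member of $zU$ is singular at $x$, and
$r_x(W)\geq n-1$.
\end{proof}

For $n=4$, two general members of $W$ cut out $P$ with multiplicity one, so
$d_2=3$. Since $d_3$ is the degree of the inverse, the multidegree is $(2,3,4)$.

\section{Base points of rank one}\label{sec:rank1}

Let $n\geq3$ and $p=[1:0:\dots:0]$, and write $x\mapsto\bar x$ for the
projection from $p$ to $\PP^{n-1}$. A \emph{lift} of $V\in G_{n-1}$ is a system
\begin{equation}\label{eq:lift}
W=\langle x_0z+g\rangle\oplus V,
\end{equation}
where $z\neq0$ is a linear form and $g$ a quadratic form in $x_1,\dots,x_n$.
Note that
\begin{equation}\label{eq:ranks}
W_p=V,\qquad r_x(W)\geq r_{\bar x}(V)\quad\text{for all }x\neq p.
\end{equation}
For a family $\cV\subset G_{n-1}$, let $\cV^+\subset G_n$ be the closure of the
set of all $\PGL_{n+1}$-translates of lifts of members of $\cV$. It is again a
family.

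\begin{Lemma}\label{lem:lift}
A homaloidal system has no base point of rank zero. A system having $p$ as a
base point of rank one is a lift, and a lift of $V$ is homaloidal if and only
if $V$ is.
\end{Lemma}

\begin{proof}
The quadrics singular at $p$ are those not involving $x_0$. If all members of
$W$ are of this kind, then $\vf_W$ factors through $\PP^{n-1}$. If $p$ is a
base point of rank one, we get \eqref{eq:lift}. In that case, for
$0\neq F\in V$, the function $\xi=(x_0z+g)/F$ satisfies
$\CC(\PP^n)=\CC(\PP^{n-1})(\xi)$. If $K\subset\CC(\PP^{n-1})$ is the field
generated by the ratios of members of $V$, then the ratios of members of $W$
generate $K(\xi)$. This is all of $\CC(\PP^n)$ exactly when
$K=\CC(\PP^{n-1})$.
\end{proof}

The first assertion below is due to Pan, Ronga and Vust \cite{PRV01}. At this
point it takes only a few lines.

\begin{Proposition}\label{prop:rank1}
Every homaloidal system on $\PP^3$ lies in $\cL_3\cup\cQ_3\cup\cL_2^+$.
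Consequently, every homaloidal system on $\PP^4$ with a base point of rank one
lies in $\cL_3^+\cup\cQ_3^+\cup\cL_2^{++}$.
\end{Proposition}

\begin{proof}
A homaloidal net of conics has a base point by B\'ezout's theorem, so it lies
in $\cL_2$ by Proposition~\ref{prop:codim2}. Let $V$ be homaloidal on $\PP^3$.
If $\Bs(V)$ is infinite, then $V\in\cL_3\cup\cQ_3$ by the same proposition. If
$V$ has a base point of rank one, then $V\in\cL_2^+$ by Lemma~\ref{lem:lift}.
Otherwise there are finitely many base points, all of rank at least two. Two
general members of $V$ are then transverse at these points, and also elsewhere
by Bertini's theorem. They meet in a smooth curve of genus one which $\vf_V$
maps birationally to a line, and this is absurd. The second assertion follows
from Lemma~\ref{lem:lift}.
\end{proof}

\begin{Proposition}\label{prop:lifts}
The families $\cL_2^{++}$ and $\cL_3^+$ have dimensions $27$ and $26$. Their
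general members lie in $\Bir_2(\PP^4)$, and have the base schemes and
multidegrees stated in Theorems~\ref{intro:finite} and \ref{intro:ten}. Each is
the system of all quadrics through the configuration in the table.
\end{Proposition}

\begin{proof}
We take $\cV=\cL_2,\cL_2^+,\cL_3$ in this order. Let $V\in\cV$ be general. By
Proposition~\ref{prop:linear}, or by the first step when $\cV=\cL_2^+$, the
system $V$ is homaloidal, $\dim\Bs(V)\leq1$, and $V$ contains all quadrics
through $\Bs(V)$. Let $W$ be the lift \eqref{eq:lift} with $z,g$ general. It is
homaloidal by Lemma~\ref{lem:lift}.

Since $\Bs(V)$ misses $\{z=g=0\}$, the only base point of $W$ on $\{z=0\}$ is
$p$. Solving $x_0z+g=0$ for $x_0$, we see that the projection gives an
isomorphism of schemes
\begin{equation}\label{eq:base}
\Bs(W)\setminus\{p\}\;\simeq\;\Bs(V)\setminus\{z=0\}.
\end{equation}
The tangent space of $\Bs(W)$ at $p$ is $\{z=0\}$. Consider a quadric through
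$\Bs(W)\setminus\{p\}$ and the first neighborhood of $p$ in $\{z=0\}$. After
subtracting a multiple of $x_0z+g$, it becomes a cone over a quadric through
$\Bs(V)$. So it belongs to $W$.

By \eqref{eq:base} and Lemma~\ref{lem:lift}, $p$ is the only base point of rank
one. Hence $W$ determines $p$, the system $V=W_p$, and the point defined by
$x_0z+g$ in $\PP(H^0(\I_p(2))/V)$. This gives
$\dim\cV^+=\dim\cV+\binom{n+2}{2}-2$. From $\dim\cL_2=6$ and $\dim\cL_3=13$ we
obtain $\dim\cL_2^+=14$, $\dim\cL_2^{++}=27$ and $\dim\cL_3^+=26$.

Suppose that $\Bs(V)$ is finite and that its support spans $\PP^{n-1}$. Then
$\Bs(W)$ is finite and its support spans $\PP^n$, so this covers both
$\cV=\cL_2$ and $\cV=\cL_2^+$. The form $z$ vanishes at no point of $\Bs(V)$,
and therefore it divides no non-zero member of $V$. So a basis of $V$ restricts
to $n$ independent quadrics without common zeros on $\{z=0\}\subset\PP^{n-1}$.
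These are its initial forms at $p$ on the smooth germ $\{x_0z+g=0\}$. By
Lemma~\ref{lem:local} the Hilbert function at $p$ is $(1,2)$ for $n=3$ and
$(1,3,2)$ for $n=4$. Together with \eqref{eq:base}, this gives the base scheme
for $\cL_2^{++}$.

For $\cV=\cL_3$, the scheme $\Bs(V)$ is a line and three points. The plane over
the line meets $\{x_0z+g=0\}$ in a smooth conic $C$ through $p$, and
\eqref{eq:base} gives the stated base scheme.

Finally, B\'ezout's theorem gives $d_2=4$ for both families. It gives $d_3=8$
for $\cL_2^{++}$, and $d_3=8-2$ for $\cL_3^+$, because the rank at a general
point of $C$ is three.
\end{proof}

\section{Pencils and del Pezzo surfaces}\label{sec:dp}

From now on $n=4$. We call $W\in\Bir_2(\PP^4)$ \emph{ordinary} if
$\dim\Bs(W)\leq1$ and every base point has rank at least two. A pencil
$A\subset W$ is a two-dimensional subspace, and $X_A$ denotes its zero scheme.

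\begin{Lemma}\label{lem:cartier}
Let $W$ be ordinary and let $A\subset W$ be a general pencil. Then $X=X_A$ is a
normal integral surface, and $\Bs(W)$ is a Cartier divisor on $X$ near every
singular point of $X$.
\end{Lemma}

\begin{proof}
Let $\I$ be the ideal sheaf of $\Bs(W)$. Near any base point two members of $W$
cut out a smooth surface. On it $\I$ induces a non-zero ideal, which is
principal away from finitely many points. So there is a finite set
$\Sigma\subset\Bs(W)$ such that $\I_x$ is generated by three elements for all
$x\in\Bs(W)\setminus\Sigma$. We enlarge $\Sigma$ so that it meets every
irreducible component of $\Bs(W)$.

For $x\in\Bs(W)\setminus\Sigma$ the ideal $\I_x$ has height three, so the
surjection $W\to\I_x/\mm_x\I_x$ has a two-dimensional kernel $N_x$. The pencils
that meet $N_x$ non-trivially have codimension two in $\Gr(2,W)$, while $x$
moves in dimension at most one. Hence a general $A$ satisfies $A\cap N_x=0$ for
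all these $x$. By Nakayama's lemma $\I_x$ is generated by $A$ and one more
element. In other words, $\I\OO_X$ is locally principal outside $\Sigma$.

Now $X$ is a smooth surface outside $\Bs(W)$ by Bertini's theorem. It is also
smooth at the finitely many points of $\Sigma$, since they have rank at least
two. Its singular locus is thus a closed subset of $\Bs(W)$ that misses
$\Sigma$, and so it is finite. A complete intersection surface with finitely
many singular points is normal and connected, hence integral.
\end{proof}

We use the following standard facts; see \cite{Dem80} and
\cite[Chapter 8]{Dol12}. A \emph{weak del Pezzo quartic} is a smooth projective
surface $\tX$ on which $H=-K_{\tX}$ is nef and $H^2=4$. It is obtained from
$\PP^2$ by five successive blow-ups. Such a presentation is a \emph{marking},
and gives the usual basis $\ell,e_1,\dots,e_5$ of the Picard group, with
$H=3\ell-\sum e_i$. The irreducible curves of negative square are $(-1)$-curves
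and $(-2)$-curves. The bundle $H$ is globally generated, has no higher
cohomology, and maps $\tX$ birationally onto a normal complete intersection
$X\subset\PP^4$ of two quadrics, contracting exactly the $(-2)$-curves. In
particular $S_2\to H^0(\tX,2H)$ is surjective with two-dimensional kernel.

For five general points $\tX=X$ is smooth. When $X$ is smooth, nef classes are
globally generated and have no higher cohomology. Moreover, permuting the five
points, or applying the quadratic transformation centered at three of them,
gives another marking. These operations generate the Weyl group of type $D_5$,
which is transitive on lines and on pairs of skew lines.

\begin{Definition}\label{def:model}
A \emph{type} $\tau$ consists of a class $D=a\ell-\sum b_ie_i$ and positive
integers $m_1,\dots,m_s$, with $s\geq0$, satisfying the Noether equalities
\begin{equation}\label{eq:noether}
d:=H\cdot D=3+\sum m_j,\qquad D^2=1+\sum m_j^2.
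\end{equation}
A \emph{model} of type $\tau$ consists of five successive point blow-ups
$\tX\to\PP^2$, then $s$ further ones $Y\to\tX$ with total exceptional divisors
$f_1,\dots,f_s$, an effective divisor $B\in|2H-D|$ on $\tX$, and a basis of
$H^0(\tX,H)$, such that:
\begin{enumerate}
\item[(a)] $\tX$ is a weak del Pezzo quartic;
\item[(b)] $M=D-\sum m_jf_j$ is the pull-back of a line under a birational
morphism $Y\to\PP^2$;
\item[(c)] $h^0(\tX,2H-D)$ is the smallest value that $h^0(2H-D)$ takes on
marked weak del Pezzo quartics.
\end{enumerate}
Multiplication by an equation of $B$ embeds $H^0(Y,M)\subset H^0(\tX,D)$ in
$H^0(\tX,2H)$. The inverse image of this subspace in $S_2$ is the \emph{system}
of the model. The kernel of $S_2\to H^0(\tX,2H)$ is its \emph{pencil}. Let
$\cK_\tau\subset G_4$ be the closure of the set of systems of models of type
$\tau$.
\end{Definition}

\begin{Lemma}\label{lem:irreducible}
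If models of type $\tau$ exist, they form an irreducible variety, and
$\cK_\tau$ is a family. In a general model the $5+s$ centers are general points
of $\PP^2$.
\end{Lemma}

\begin{proof}
Sequences of $5+s$ blow-ups are parametrized by a smooth irreducible variety,
the iterated universal blow-up. By \eqref{eq:noether} we have $M^2=1$ and
$\chi(M)=3$. So (a) and (b) say that $H$ and $M$ are globally generated and have
no higher cohomology. These are open conditions, and so is (c) by
semicontinuity. On the resulting open set, the spaces of sections of $H$, $2H$,
$M$ and $2H-D$ have constant dimension, and they form vector bundles by
Grauert's theorem. Hence the models form the product, over this open set, of a
projective bundle and a frame bundle, and the system depends algebraically on
the model.
\end{proof}

Condition (c) is what allows $B$ to follow the surface when the centers move.
The next lemma shows that it holds automatically in our situation.

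\begin{Lemma}\label{lem:sections}
In Definition~\ref{def:model}, assume \textup{(a)} and \textup{(b)}, and
suppose that $B\cdot R=0$ for every $(-2)$-curve $R\subset\tX$. Then
\textup{(c)} holds.
\end{Lemma}

\begin{proof}
We have $8-d=H\cdot B\geq0$. So on every marked weak del Pezzo quartic
$h^2(2H-D)=h^0(D-3H)=0$, and $h^0(2H-D)\geq\chi(2H-D)$. If the big divisor
$B+H$ is nef on $\tX$, then $B=K_{\tX}+(B+H)$ has no higher cohomology by the
Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz04}. In this case
$h^0(B)=\chi(B)$, and (c) holds.

Otherwise $(B+H)\cdot E<0$ for an irreducible curve $E$. As $B+H$ is effective,
$E^2<0$. By hypothesis $E$ is not a $(-2)$-curve, so it is a $(-1)$-curve and
$B\cdot E\leq-2$. Then $B\geq2E$, which gives $d\leq6$, and $D\cdot E\geq4$.
The class $H-E$ is effective with square $1$, and $D$ is nef by (b). Therefore
$0\leq D\cdot(H-E)\leq d-4$. By \eqref{eq:noether} and the Hodge index theorem,
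$$
d-2\;\leq\; D^2\;\leq\;\bigl(D\cdot(H-E)\bigr)^2\;\leq\;(d-4)^2 .
$$
Since $4\leq d\leq6$, this forces $d=6$ and equality throughout. So $D=2(H-E)$,
$B=2E$ and $h^0(B)=1$. By Riemann--Roch the class of $E$ is effective on every
marked weak del Pezzo quartic, and (c) holds again.
\end{proof}

\begin{Proposition}\label{prop:model}
Let $W$ be ordinary and let $A\subset W$ be a general pencil. Then $W$ and $A$
are the system and the pencil of a model.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:cartier} the surface $X=X_A$ is integral. So it is the strict
transform of a general plane, and the net $W|_X$ is birational. Let
$\pi:\tX\to X$ be the minimal resolution. The Leray sequence
$$
0=H^1(\tX,\OO_{\tX})\longrightarrow H^0(X,R^1\pi_*\OO_{\tX})
\longrightarrow H^2(X,\OO_X)=0
$$
shows that the normal Gorenstein surface $X$ has rational singularities
(compare \cite{HW81}). They are therefore rational double points. Hence
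$K_{\tX}=\pi^*\OO_X(-1)$, and $\tX$ is a weak del Pezzo quartic. Choose a
marking.

By Lemma~\ref{lem:cartier} the fixed part $B$ of the net on $\tX$ is the
pull-back of a Cartier divisor on $X$, possibly zero. So it is orthogonal to
all $(-2)$-curves. Let $D=2H-B$, and let $Y\to\tX$ resolve the base points of
the moving part, whose multiplicities we call $m_j$. The resolved net gives a
birational morphism $Y\to\PP^2$. This is (b), and it implies $M^2=1$ and
$K_Y\cdot M=-3$, that is \eqref{eq:noether}. It also implies $h^0(M)=3$, so the
resolved net is all of $|M|$. Condition (c) holds by Lemma~\ref{lem:sections}.
\end{proof}

Thus it only remains to list the types that occur on smooth surfaces. Set
$L=2\ell-\sum e_i$, the class of a line, and let $\cK_i$ be the set $\cK_\tau$
attached to the $i$-th row of the following table.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c}
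$i$ & $D$ & $(m_j)$ & $B$ & $(\deg B,p_a(B))$ & $\dim|B|$\\
\hline
$1$ & $\ell$ & $-$ & $H+L$ & $(5,1)$ & $5$\\
$2$ & $2\ell-e_1-e_2$ & $(1)$ & $(L+e_1)+(L+e_2)$ & $(4,0)$ & $3$\\
$3$ & $2\ell-e_1$ & $(1,1)$ & $L+(L+e_1)$ & $(3,-1)$ & $1$\\
$4$ & $H+e_5$ & $(2)$ & $H-e_5$ & $(3,0)$ & $2$\\
$5$ & $H+e_4+e_5$ & $(2,1)$ & $L+(\ell-e_4-e_5)$ & $(2,-1)$ & $0$\\
$6$ & $2\ell$ & $(1,1,1)$ & $2L$ & $(2,-2)$ & $0$\\
$7$ & $H+\ell$ & $(3,1)$ & $L$ & $(1,0)$ & $0$
\end{tabular}
\end{center}

\begin{Proposition}\label{prop:seven}
If the surface $X\subset\PP^4$ of a model is smooth, then for a suitable marking
its type appears in the table, up to the order of the $m_j$. Every ordinary
system lies in $\cK_1\cup\dots\cup\cK_7$.
\end{Proposition}

\begin{proof}
We have $3\leq d\leq8$, $\deg B=8-d$ and $B^2=16-4d+D^2$.

If $d=8$, then $B=0$, so $\sum m_j=5$ and $\sum m_j^2=15$. No partition of $5$
has this property. If $d=7$, then $B$ is a line, so $\sum m_j=4$ and
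$\sum m_j^2=10$. This is row $7$. If $d=6$, then $(m_j)$ is $(3)$, $(2,1)$ or
$(1,1,1)$, and accordingly $B^2$ is $2$, $-2$ or $-4$. On the other hand $B$ is
a reduced conic, a pair of skew lines or twice a line, with square $0$, $-2$ or
$-4$. This gives rows $5$ and $6$.

Let $d\leq5$. We use the classical reduction of the nef class $D$: choose a
marking with $a$ minimal and $b_1\geq\dots\geq b_5\geq0$. Then
$a\geq b_1+b_2+b_3$, since otherwise a quadratic transformation would lower
$a$. So all the terms are non-negative in
$$
d=3(a-b_1-b_2-b_3)+2(b_1-b_2)+4(b_2-b_3)+6(b_3-b_4)+5(b_4-b_5)+4b_5 .
$$
For $d=3$ we get $D=\ell$. For $d=4$ we get $2\ell-2e_1$, $2\ell-e_1-e_2$ or
$H$, and only the second has $D^2=2$, as \eqref{eq:noether} requires. For $d=5$
we get $2\ell-e_1$ or $H+e_5$, with squares $3$ and $5$. These are rows $1$ to
$4$.

An ordinary system lies in some $\cK_\tau$ by Proposition~\ref{prop:model}. In a
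general model of type $\tau$ the surface $X$ is smooth and the centers are
distinct, by Lemma~\ref{lem:irreducible}. We may then change the marking and
reorder the last $s$ centers without changing the system; condition (c) still
holds by Lemma~\ref{lem:sections}. So a dense subset of $\cK_\tau$, and hence
all of it, lies in $\cK_1\cup\dots\cup\cK_7$.
\end{proof}

\begin{Proposition}\label{prop:general}
Each $\cK_i$ is a family whose general member lies in $\Bir_2(\PP^4)$, is
ordinary, and has the base scheme and multidegree stated in
Theorem~\ref{intro:ten}. The dimension of $\cK_i$ is also as stated there. For
$i\leq6$ the general member contains all quadrics through its base scheme.
\end{Proposition}

\begin{proof}
In every row $M$ is the class of the plane curves of some degree $k\leq4$ with
one point of multiplicity $k-1$ and $2k-2$ simple points. For general points
this is the homaloidal net of de Jonqui\`eres \cite[Section 7.2]{Dol12}, so (b)
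holds. As $B$ is effective, models exist. Take a general one, with system $W$.
Then $W\in\Bir_2(\PP^4)$ by Lemma~\ref{lem:criterion}. It is ordinary because
$\Bs(W)$ is a proper subscheme of the smooth surface $X$.

In rows $1$, $2$, $4$ the class of $B$ is nef and big. So $B$ is smooth and
connected, and adjunction and Riemann--Roch give its genus and $\dim|B|$. In
rows $1$ and $2$ it spans $\PP^4$, since hyperplane sections of $X$ have degree
four and genus one. Thus $B$ is $E_5$, $R_4$ or $T$. In row $3$ we have
$B\cdot L=-1$, so $|B|$ consists of $L$ and the pencil $|L+e_1|$, whose general
member is a smooth conic disjoint from $L$. In the other rows $B$ is rigid, and
it is $L_1\sqcup L_2$, $R_{-2}$ or $L$.

The last $s$ centers $p_j\in X$ are general, so $\Bs(W)$ is the disjoint union
of $B$ and of schemes supported at the $p_j$. The morphism $Y\to\PP^2$ maps
$f_j$ birationally onto a plane curve of degree $m_j$. So the three generators
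of the net have initial forms of degree $m_j$ at $p_j$ with no common zero, and
these forms are independent if $m_j\geq2$. For $m_j=1$ we get a simple point.
By Lemma~\ref{lem:local}, we get $p^{\PP^2}$ for $m_j=2$ and a scheme $Z_7$ of
length $7$ for $m_j=3$. In local coordinates with $X=\{t_3=t_4=0\}$, the ideal
of $Z_7$ is contained in $(t_3,t_4)+(t_1,t_2)^3$ and contains a complete
intersection of colength $9$. Both have Samuel multiplicity $9$, and so does
$Z_7$. For $i\leq6$, a quadric through $\Bs(W)$ restricts on $X$ to an equation
of $B$ times a section of $M$, so it belongs to $W$.

Now let $A'\subset W$ be a general pencil. The surface $X_{A'}$ is smooth,
since this is an open condition. By Propositions~\ref{prop:model} and
\ref{prop:seven}, the pair $(W,A')$ comes from a model belonging to some row.
Its fixed curve is the one-dimensional part $B$ of $\Bs(W)$, whose degree and
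genus single out row $i$. Its last $s$ centers are the $s$ isolated base points,
so they can be ordered as in the table. This gives $d_2=4$ and
$d_3=H\cdot M=8-\deg B$.

It also shows that the pairs coming from models of row $i$ are dense in the
$\Gr(2,5)$-bundle of all pairs $(W,A)$ with $A\subset W\in\cK_i$. A general such
pair is given by a general point $A$ of $\Gr(2,S_2)$, one of the finitely many
markings of $X_A$, a divisor in $|B|$, and $s$ points of $X_A$. Conversely, the
pair determines these data up to finitely many choices. Hence
$$
\dim\cK_i+6=26+\dim|B|+2s,
$$
which gives $25,25,25,24,24,26,24$ for $i=1,\dots,7$.
\end{proof}

\section{The irreducible components}\label{sec:components}

We have covered $\Bir_2(\PP^4)$ by twelve families. Two of them are redundant.

\begin{Proposition}\label{prop:quartic}
Both $\cQ_4$ and $\cQ_3^+$ are contained in $\cK_2$.
\end{Proposition}

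\begin{proof}
The systems $H^0(\I_{R\cup q}(2))$, where $R$ is a rational normal quartic and
$q\notin R$, form an irreducible set of dimension at most $21+4$. By
Proposition~\ref{prop:general} its closure is $\cK_2$.

Let $W$ be general in $\cQ_4$ or in $\cQ_3^+$, and let $h$ be the linear form in
the definition of $\cQ_n$. Then $W$ has a base point $q$ with $h(q)\neq0$. So
$W$ consists of the members of $\Lambda=W\oplus\langle h^2\rangle$ that vanish
at $q$. It is therefore enough to show that $\Lambda$ is a limit of spaces
$H^0(\I_{R_t}(2))$, with $R_t$ a rational normal quartic.

For $\cQ_4$ we have $\Lambda=hS_1+\langle x_0x_3-x_1x_2\rangle$ in suitable
coordinates $x_0,\dots,x_3,h$. For $t\neq0$ take the curve $R_t$ parametrized
by $[a^4:a^3b:ab^3:b^4:ta^2b^2]$. Its quadrics are spanned by
\begin{gather*}
x_0x_3-x_1x_2,\quad hx_0-tx_1^2,\quad hx_1-tx_0x_2,\\
hx_2-tx_1x_3,\quad hx_3-tx_2^2,\quad h^2-t^2x_0x_3,
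\end{gather*}
and at $t=0$ these form a basis of $\Lambda$.

For $\cQ_3^+$ we have
$\Lambda=h\langle x_1,x_2,x_3,h\rangle+\langle F,x_0z+g\rangle$, where
$x_1,x_2,x_3,h$ are coordinates on $\PP^3$. In the plane $\{h=0\}$, the conic
$F$ is smooth and transverse to the line $z$. So we may assume $z=x_2$ and
$F=x_1x_3-x_2^2$. Reducing $g$ modulo $h$ and $F$, and adding a linear form to
$x_0$, we may assume $g=\alpha x_1^2+\beta x_3^2$. Here $\alpha\beta\neq0$ by
generality, and after rescaling $\alpha=\beta=-1$. Now take the curve $R_t$
parametrized by $[a^4+b^4:a^3b:a^2b^2:ab^3:ta^4]$. Its quadrics are spanned by
\begin{gather*}
x_1x_3-x_2^2,\quad x_0x_2-x_1^2-x_3^2,\quad hx_1-t(x_0x_1-x_2x_3),\\
hx_2-tx_1^2,\quad hx_3-tx_1x_2,\quad h^2-thx_0+t^2x_2^2,
\end{gather*}
and at $t=0$ these again form a basis of $\Lambda$.
\end{proof}

\begin{Proposition}\label{prop:distinct}
None of the ten families in Theorem~\ref{intro:ten} is contained in another.
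\end{Proposition}

\begin{proof}
The families are distinct, because their general base schemes are. So an
inclusion $\cX\subset\cY$ between two of them implies $\dim\cX<\dim\cY$.

The general member of $\cL_4$ has four simple base points. Each of the other
families has a dense open subset of homaloidal systems with at most three, and
this subset is also dense in the Euclidean topology. By Lemma~\ref{lem:simple},
$\cX\neq\cL_4$. Hence $\dim\cX\geq24$ and $\dim\cY\geq25$.

For each remaining $\cY$ we use a property of its general member that passes to
all its members, by properness of flag varieties and Hilbert schemes.

Let $\cY$ be $\cK_1$, $\cK_2$ or $\cK_3$. The base scheme of every member
contains a one-dimensional subscheme of degree $5$, $4$ or $3$, respectively,
and in the last case it also contains a line. Here $\cX$ is $\cK_4$, $\cK_5$ or
$\cK_7$, whose general base curves are a twisted cubic, two reduced lines and
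one reduced line. This is impossible.

Let $\cY=\cK_6$. Every member has a line of base points of rank at most two.
Here $\cX$ is another $\cK_i$. Its general base scheme is smooth along its
curves, so the rank there is three. This is impossible too.

Let $\cY$ be $\cL_3^+$ or $\cL_2^{++}$. Every member has a base point of rank at
most one, so $\cX$ is not one of the $\cK_i$. The only case left is
$\cL_3^+\subset\cL_2^{++}$. A double lift contains a net of quadrics in only
three variables. So for every $W\in\cL_2^{++}$ there are a point $x$ with
$r_x(W)\leq1$ and a line through $x$ along which three independent members of
$W$ are singular. Suppose that $W$ is a lift \eqref{eq:lift} of a general
$V\in\cL_3$. By Proposition~\ref{prop:linear}, $V$ has rank at least two at
every point of $\PP^3$. Then \eqref{eq:ranks} gives $x=p$, and the three quadrics
lie in $W_p=V$. So $V$ has rank at most one at the projection of the line, a
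contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{intro:finite} and \ref{intro:ten}]
A member of $\Bir_2(\PP^4)$ has a two-dimensional base scheme, has a base point
of rank one, or is ordinary. By Propositions~\ref{prop:codim2},
\ref{prop:rank1}, \ref{prop:seven} and \ref{prop:quartic}, it lies in one of the
ten families. By Propositions~\ref{prop:linear}, \ref{prop:lifts} and
\ref{prop:general}, each family meets $\Bir_2(\PP^4)$ in a dense subset and has
the stated invariants. By Proposition~\ref{prop:distinct}, these ten
intersections are the irreducible components. The assertion about planes is
Proposition~\ref{prop:codim2}.

Except for $\cK_7$, we have seen that the general member determines its
configuration and is the system of all quadrics through it. The configurations
of each kind form an irreducible variety. The pieces $q$, $p^{\PP^2}$,
$r^{\PP^3}$ depend on $4$, $8$, $7$ parameters, and $L$, $P$, $C$, $T$, $R_4$,
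$E_5$ on $6$, $6$, $11$, $16$, $21$, $25$. The choice of $p_C^{\PP^3}$ on a
given conic takes $3$ parameters. A ribbon $R_{-2}$ is given by a line and a
surjection $\OO_L(-1)^{\oplus3}\to\OO_L(1)$ up to scalar, which takes $14$. In
each row the total equals the dimension of the family, so the configuration is
general.

Finally, by semicontinuity of the fiber dimension, every member of the nine
families other than $\cL_2^{++}$ has infinite base locus. So the transformations
with finite base scheme form a non-empty open subset of
$\cL_2^{++}\cap\Bir_2(\PP^4)$. Together with Proposition~\ref{prop:lifts}, this
proves Theorem~\ref{intro:finite}.
\end{proof}

\begin{Remark}\label{rem:error}
The discrepancy with \cite{GM26} comes from Proposition 7.3 of that paper,
which claims that $\cL_4\subset\cK_5$. Its proof degenerates configurations
$L_{1,t}\sqcup L_{2,t}+p_t^{\PP^2}+q_t$, and asserts that the limit systems have
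four reduced base points outside a plane $P=\{u=v=0\}$, lying on four different
hyperplanes through $P$.

In that degeneration both planes $\langle L_{i,t},p_t\rangle$ tend to $P$, while
$q_t$ tends to a point $q_0\notin P$. The union of the hyperplane
$\langle L_{1,t},p_t,q_t\rangle$ and any hyperplane through
$\langle L_{2,t},p_t\rangle$ belongs to the system. So the limit contains $hu$
and $hv$, where $h$ is an equation of $\langle P,q_0\rangle$. All its base points
therefore lie on this one hyperplane, and it is not a general member of $\cL_4$.
By Lemma~\ref{lem:simple}, no other degeneration can give the claimed inclusion.
\end{Remark}

\end{document}
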